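\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sg}[2]{\lceil #1\rfloor^{#2}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Arbitrary Order Fixed-Time Differentiators Without Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moreno showed that suitable gains make a differentiator with bi-limit homogeneous injection terms exact after a fixed time. We prove convergence for odd monotone injection terms of any shape that pass a ratio test: the squared increment of each term must exceed, by a universal factor, the product of the increments of its two neighbours. The factor does not depend on the order. Under this test, convergence is fixed-time if and only if one scalar integral is finite. The worst-case convergence time lies between $2/3$ and $11/6$ times that integral, and both factors tend to one as the last ratio grows. We obtain closed-form gains and convergence-time bounds for Moreno's whole family, an order-independent gain condition for Levant's differentiator, and fixed-time differentiators of every order whose injection terms are linear at infinity up to logarithms.
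\end{abstract}

\section{Introduction}

Let $n\ge2$ and suppose that $f=f_0+\nu$ is measured on $[0,\infty)$. Here $f_0^{(n-1)}$ is Lipschitz with constant $\Delta\ge0$, and the noise $\nu$ is measurable with $|\nu|\le N$. We estimate the derivatives of $f_0$ by
\begin{equation}\label{eq:diff}
\begin{split}
\dot x_i&=-\psi_i(x_1-f)+x_{i+1},\qquad i=1,\dots,n-1,\\
\dot x_n&=-\psi_n(x_1-f).
\end{split}
\end{equation}
The question is which injection terms $\psi_i$ make $x_i$ converge to $f_0^{(i-1)}$, and how long this takes.

Write $\sg{s}{a}=|s|^a\operatorname{sign}s$. Levant's differentiator \cite{Lev03} has $\psi_i(s)=k_i\sg{s}{(n-i)/n}$. It is exact after a finite time, which is unbounded as a function of the initial error. Building on homogeneity in the bi-limit \cite{APA08}, Moreno \cite{Mor22} introduced the bl-homogeneous terms
\begin{equation}\label{eq:bl}
\psi_i=k_i\,\varphi_i\circ\dots\circ\varphi_1,\qquad
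\varphi_i(s)=\kappa_i\sg{s}{a_i}+\theta_i\sg{s}{b_i},
\end{equation}
where $\kappa_i,\theta_i>0$ and
\begin{equation}\label{eq:exp}
a_i=\frac{1-(n-i-1)d_0}{1-(n-i)d_0},\quad
b_i=\frac{1-(n-i-1)d_\infty}{1-(n-i)d_\infty},\quad
-1\le d_0\le d_\infty<\frac1{n-1}.
\end{equation}
His main theorem assumes $\Delta=0$ unless $d_0=-1$. It states that there exist gains $k_i$ for which the noise-free estimates converge, and that they do so in fixed time if $d_0<0<d_\infty$. The gains are found by a sequence of maximizations in up to $n$ variables. The convergence time is bounded only from above, through the unevaluated constants of a Lyapunov inequality. The injection terms must behave like powers at zero and at infinity.

More is known in special cases. For $n=2$, Seeber \emph{et al.} \cite{SHH21}, extending \cite{CMF11}, treat a class of non-homogeneous terms subject to an integral condition and obtain tight time bounds. For Levant's differentiator, Seeber \cite{See23} (see also \cite{See24}) gives closed-form conditions for every order. They bound the quotients $k_i^2/(k_{i-1}k_{i+1})$ from below by recursively defined thresholds, and are the closest precedent of our test. Recent work on homogeneous systems includes the Lyapunov framework of \cite{Ald26}, with gains obtained by numerical optimization, and computer-assisted certificates for the standard tunings up to order three \cite{ZMH26}. Fixed-time convergence of arbitrary order can also be achieved by switching \cite{AMF13} or by time-varying gains \cite{ASG21}. Optimality among general causal differentiators is studied in \cite{SH26}. We stay within the time-invariant structure \eqref{eq:diff} and claim no optimality in that larger class.

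We strengthen the theorem of \cite{Mor22} in three ways. First, homogeneity is replaced by an explicit inequality between neighbouring injection terms, with a constant independent of $n$. Second, under this inequality we give a necessary and sufficient condition for fixed-time convergence. Third, we determine the worst-case convergence time from both sides, to any prescribed relative accuracy. To our knowledge, none of these was available for arbitrary order. The constant is conservative: at low orders, the methods of \cite{SHH21,See23,ZMH26} certify much smaller gains for the systems they cover.

Our inequality is a nonlinear counterpart of the classical coefficient tests for real-rooted and for Hurwitz polynomials \cite{Hut23,KV08}. The induction along the chain follows the nested structure of the recursive designs in \cite{APA08,Mor22}. In place of a Lyapunov function, it uses the intervals swept out by the trajectory.

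Section~\ref{sec:pre} fixes notation. Section~\ref{sec:prop} states the results, and Section~\ref{sec:proof} proves them. Section~\ref{sec:ex} gives two designs, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

Put $\psi_0(s)=s$ and $k_0=1$. The injection terms are \emph{admissible} if
\begin{itemize}
\item $\psi_1,\dots,\psi_{n-1}$ are odd increasing homeomorphisms of $\mathbb R$;
\item $\psi_n$ is odd, nondecreasing, and continuous on $\mathbb R\setminus\{0\}$.
\end{itemize}
Solutions are taken in Filippov's sense \cite{Fil88}, so $\psi_n(0)$ stands for $[-\psi_n(0^+),\psi_n(0^+)]$. Admissible terms are \emph{regular}, with exponents $0<p\le1\le P$, if $\psi_1,\dots,\psi_{n-1}$ are $\mathcal C^1$ on $(0,\infty)$ and satisfy $p\le s\psi_i'(s)/\psi_i(s)\le P$ there. Regularity is not assumed in the main theorem.

Intervals of error values are always compact and may be single points. For $H=[u,v]$ we write
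\[
|H|=v-u,\qquad \|H\|=\max\{|u|,|v|\},\qquad m_i(H)=\psi_i(v)-\psi_i(u)\quad(0\le i\le n-1).
\]

The errors $e_i=x_i-f_0^{(i-1)}$ satisfy, with $\delta=-f_0^{(n)}\in[-\Delta,\Delta]$,
\begin{equation}\label{eq:err}
\dot e_i=e_{i+1}-\psi_i(e_1-\nu)\quad(i<n),\qquad \dot e_n\in\delta-\psi_n(e_1-\nu).
\end{equation}
We measure them by the continuous, proper, positive definite function
\[
|e|_\psi=\max_{1\le i\le n}|\psi_{i-1}^{-1}(e_i)|.
\]
The settling time of a solution is the least time from which on $e=0$, or $\infty$ if there is none. For $N=0$, let $T(R)$ be the supremum of the settling times over all signals $f_0$ and all solutions with $|e(0)|_\psi\le R$, and let $\bar T=\sup_R T(R)$. Convergence is \emph{finite-time} if $T(R)<\infty$ for every $R$, and \emph{fixed-time} if $\bar T<\infty$.

\section{Properties of the differentiator}\label{sec:prop}

Fix $\rho\in(0,1/3]$. The \emph{ratio test} consists of the conditions
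\begin{align}
m_i(H)^2&\ge432\,m_{i-1}(H)\,m_{i+1}(H)&&\text{for all intervals $H$ and }1\le i\le n-2,\label{eq:C1}\\
\psi_{n-1}(s)^2&\ge16\rho^{-3}\,\psi_{n-2}(s)\,\psi_n(s)&&\text{for all }s>0,\label{eq:C2}\\
\psi_n(s)&>\Delta&&\text{for all }s>0.\label{eq:C3}
\end{align}
For $\rho=1/3$ the constant in \eqref{eq:C2} is also $432$. Define
\begin{equation}\label{eq:Theta}
g=\psi_n\circ\psi_{n-1}^{-1},\qquad
\Theta(R)=\int_0^{\psi_{n-1}(R)}\frac{dq}{g(q)-\Delta},\qquad
\bar\Theta=\int_0^\infty\frac{dq}{g(q)-\Delta},
\end{equation}
where the integrals may be infinite.

\begin{thm}\label{thm:main}
Let the injection terms be admissible and satisfy \eqref{eq:C1}--\eqref{eq:C3}, and let $N=0$.
\begin{enumerate}
\item[(a)] The origin of \eqref{eq:err} is globally asymptotically stable, uniformly in $f_0$. Every solution satisfies $|e(t)|_\psi\le\beta(|e(0)|_\psi)$, where $\beta$ is the class-$\mathcal K_\infty$ function given in \eqref{eq:beta}.
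\item[(b)] For every $R>0$,
\[
(1-\rho)\,\Theta(R)\le T(R)\le\Big(\rho+\frac1{1-\rho}\Big)\Theta(\beta(R)).
\]
Hence convergence is finite-time if and only if $\Theta(1)<\infty$.
\item[(c)] Convergence is fixed-time if and only if $\bar\Theta<\infty$, and
\begin{equation}\label{eq:Tbar}
(1-\rho)\,\bar\Theta\le\bar T\le\Big(\rho+\frac1{1-\rho}\Big)\bar\Theta .
\end{equation}
In particular, $\frac23\bar\Theta\le\bar T\le\frac{11}6\bar\Theta$ for every order.
\end{enumerate}
\end{thm}

The number $\bar\Theta$ is the time that the scalar system $\dot q=\Delta-g(q)$ needs to travel from $+\infty$ to $0$. Thus the classical Osgood integral of a single equation governs the whole differentiator.

\begin{rem}
Condition \eqref{eq:C3} is necessary for convergence. If $0\le\psi_n(s)\le\Delta$ for some $s>0$, then $e_i=\psi_{i-1}(s)$ is an equilibrium for $\delta\equiv\psi_n(s)$. Some constant larger than one is needed in the other two conditions: for $n=3$ and $\psi_i(s)=s$, all ratios equal one and \eqref{eq:err} has the eigenvalues $\pm\sqrt{-1}$.
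\end{rem}

\subsection{Gain calculation}

The first application covers every choice of degrees and internal gains allowed in \cite{Mor22}. For $i=1,\dots,n-1$ put
\begin{equation}\label{eq:Gamma}
\Gamma_i=2\Big(\kappa_{i+1}\kappa_i^{-1/a_i}+\frac{b_i}{a_i}\,\theta_{i+1}\theta_i^{-1/b_i}\Big).
\end{equation}
Let $C_i=432$ for $i\le n-2$, and $C_{n-1}=16\rho^{-3}$.

\begin{prop}\label{prop:bl}
Consider \eqref{eq:bl}--\eqref{eq:exp} with positive gains, and with $\Delta=0$ unless $d_0=-1$. Suppose that
\begin{equation}\label{eq:gains}
k_i^2\ge C_i\Gamma_i\,k_{i-1}k_{i+1}\quad(1\le i\le n-1),\qquad \bar\kappa:=\kappa_n-\Delta/k_n>0 .
\end{equation}
Then the injection terms are regular and pass the ratio test. Convergence is fixed-time if and only if $d_0<0<d_\infty$. In that case \eqref{eq:Tbar} holds with
\begin{equation}\label{eq:Thetabl}
\bar\Theta=\frac{k_{n-1}}{k_n}\cdot\frac{\pi}{(d_\infty-d_0)\sin(\pi\gamma)\,\bar\kappa^{1-\gamma}\theta_n^{\gamma}},\qquad \gamma=\frac{-d_0}{d_\infty-d_0}.
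\end{equation}
\end{prop}

For Levant's differentiator, one threshold serves all orders and all positions in the chain.

\begin{prop}\label{prop:lev}
Let $\psi_i(s)=k_i\sg{s}{(n-i)/n}$ with positive gains. If $k_n>\Delta$ and $k_i^2\ge486\,k_{i-1}k_{i+1}$ for $1\le i\le n-1$, then the ratio test holds with $\rho=1/3$, and convergence is finite-time. One may take $k_i=23^{\,i(n-i)}k_n^{i/n}$.
\end{prop}

The next family need not be homogeneous in either limit.

\begin{prop}\label{prop:omega}
Let $\omega$ be positive and $\mathcal C^1$ on $(0,\infty)$, with $-1/n\le s\omega'(s)/\omega(s)\le b$ for some $b\ge0$. Let $\psi_i(s)=k_i\,s\,\omega(|s|)^i$ with positive gains satisfying
\[
k_i^2\ge432\,n^2\big(1+(n-1)b\big)^2k_{i-1}k_{i+1}\qquad(1\le i\le n-1).
\]
Assume that $\Delta=0$ or $\psi_n(0^+)>\Delta$. Then the injection terms are regular and pass the ratio test with $\rho=1/3$. Convergence is fixed-time if and only if
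\[
\int_0^\infty\frac{ds}{s\,\omega(s)}<\infty .
\]
\end{prop}

\subsection{Assigning the convergence time}\label{sec:assign}

Let $d_0<0<d_\infty$. Equality holds in the first part of \eqref{eq:gains} for
\begin{equation}\label{eq:closed}
\frac{k_i}{k_{i-1}}=\lambda\prod_{j=i}^{n-1}C_j\Gamma_j,\qquad i=1,\dots,n,\quad\lambda>0 .
\end{equation}
As $\lambda$ increases through the values with $\bar\kappa>0$, the expression \eqref{eq:Thetabl} decreases continuously from $\infty$ to $0$. Given $T^*>0$, choose $\lambda$ so that the right-hand side of \eqref{eq:Tbar} equals $T^*$. Since $(1-\rho)^2\ge(1-3\rho)(1+\rho-\rho^2)$, we obtain
\[
(1-3\rho)\,T^*\le\bar T\le T^* .
\]
So the true worst-case time can be assigned to any relative accuracy. Only the last ratio $C_{n-1}$ depends on that accuracy.

\subsection{Effect of noise}

\begin{prop}\label{prop:noise}
Let the injection terms be regular and satisfy \eqref{eq:C1}--\eqref{eq:C3}. There is a constant $\Lambda$, depending only on $n,p,P,\rho$, such that for every $N>0$ every solution is bounded and, after a finite time, satisfies
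\begin{equation}\label{eq:noise}
|e_i(t)|\le\psi_{i-1}(\Lambda N),\qquad i=1,\dots,n .
\end{equation}
If $\bar\Theta<\infty$, this holds for all $t\ge(\rho+\frac1{1-\rho})\bar\Theta$, whatever the initial error and the noise level.
\end{prop}

\section{Proof of the results: An interval approach}\label{sec:proof}

Throughout Sections~\ref{sec:int}--\ref{sec:pf} the injection terms are admissible and satisfy \eqref{eq:C1}--\eqref{eq:C3}.

\subsection{Error intervals}\label{sec:int}

Put $y_j=\psi_{j-1}^{-1}(e_j)$ and $I_0(t)=[y_1(t)-N,\,y_1(t)+N]$. For $1\le i\le n-1$, let $I_i(t)$ be the smallest interval containing $I_0(t)$ and $y_2(t),\dots,y_{i+1}(t)$. The endpoints of these intervals are continuous in $t$, and
\begin{equation}\label{eq:y}
\dot e_i=\psi_i(y_{i+1})-\psi_i(e_1-\nu)\quad(i<n),\qquad e_1-\nu\in I_0 .
\end{equation}
We write $I(t)=I_{n-1}(t)$. Then $|e(t)|_\psi\le\|I(t)\|$, with equality if $N=0$.

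The idea is that a long interval $I_i(t_1)$ can only be the remainder of a much longer interval in the recent past. This fails for intervals at the scale of the noise or of the initial error, and the following definition sets such intervals aside.

An \emph{exceptional system} is a sequence $\E_0\subset\dots\subset\E_{n-1}$ of families of intervals with three properties. Each family is closed under passing to subintervals. The family $\E_0$ contains all intervals of length at most $2N$, and in particular all points. Finally, for $1\le i\le n-1$,
\begin{equation}\label{eq:E}
J\in\E_{i-1},\quad J\subset H,\quad m_i(J)>\tfrac1{18}m_i(H)\quad\Longrightarrow\quad H\in\E_i .
\end{equation}
If $N=0$, the \emph{trivial system}, in which every $\E_i$ consists of the points, is an example.

Given an exceptional system, a \emph{trajectory} is an absolutely continuous function $e$ such that, at almost every time, either \eqref{eq:err} holds, or $\dot e=0$ and $I(t)\in\E_0$. Times of the second kind are \emph{resting times}. Every solution is a trajectory. If $I(0)\in\E_0$, it remains a trajectory when extended by $e(t)=e(0)$ for $t<0$.

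\subsection{Backward growth of the intervals}

\begin{lem}\label{lem:growth}
Let $1\le i\le n-1$ and let $e$ be a trajectory on $[t_0,t_1]$. Put
\[
H(s)=\bigcup_{r\in[s,t_1]}I_i(r),\qquad M(s)=m_i(H(s)).
\]
Let $D$ be a positive nonincreasing function on $[t_0,t_1]$ such that $|\dot e_{i+1}|\le D$ almost everywhere and
\begin{equation}\label{eq:D}
24\,D(s)\,m_{i-1}(H(s))\le M(s)^2\qquad\text{for all }s\in[t_0,t_1].
\end{equation}
If $I_i(t_1)\notin\E_i$, then $3\int_s^{t_1}D<M(s)$ for all $s\in[t_0,t_1]$.
\end{lem}

\begin{IEEEproof}
We use induction on $i$. Put $F(s)=\int_s^{t_1}D$. The functions $F$ and $M$ are continuous. Since $I_i(t_1)$ is not a point, $M(t_1)>0=F(t_1)$. If the claim fails, there is therefore an $s<t_1$ with
\[
M(s)=3F(s),\qquad M(r)>3F(r)\quad\text{for }s<r\le t_1 .
\]
Write
\[
H_*=H(s),\qquad M_*=M(s),\qquad \ell=\frac{M_*}{18},\qquad \tau=\frac{M_*}{24D(s)} .
\]
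By \eqref{eq:D} and the monotonicity of $D$,
\begin{equation}\label{eq:two}
m_{i-1}(H_*)\le M_*\tau,\qquad F(r)\ge\frac{M_*}3-\frac{M_*(r-s)}{24\tau}\quad(s\le r\le t_1).
\end{equation}
Taking $r=t_1$ gives $t_1-s\ge8\tau$. Since $H_*\supset I_i(t_1)$, we have $H_*\notin\E_i$. So \eqref{eq:E} gives
\begin{equation}\label{eq:small}
m_i(J)\le\ell\qquad\text{for every }J\subset H_*\text{ with }J\in\E_{i-1}.
\end{equation}

\emph{Step 1: the lower levels settle.} We claim that
\begin{equation}\label{eq:lag}
m_i(I_{i-1}(r))\le\ell\qquad\text{for all }r\in[s+\tau/3,\,t_1].
\end{equation}
Suppose that this fails at some $r$. Then $I_{i-1}(r)\notin\E_{i-1}$ by \eqref{eq:small}. For $i=1$ this is impossible, because $I_0(r)$ has length $2N$.

For $i\ge2$, we apply the induction hypothesis on $[s,r]$ with the constant function $M_*$ in place of $D$. By \eqref{eq:y}, $|\dot e_i|\le M_*$ almost everywhere on $[s,r]$. By \eqref{eq:C1}, every interval $H'\supset I_{i-1}(r)$ satisfies
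\[
m_{i-1}(H')^2\ge432\,m_{i-2}(H')\,m_i(H')\ge24\,M_*\,m_{i-2}(H'),
\]
which is the required form of \eqref{eq:D}. Hence $3M_*(r-s)<m_{i-1}(H_*)\le M_*\tau$. This contradicts $r\ge s+\tau/3$ and proves \eqref{eq:lag}.

\emph{Step 2: the future range is controlled by one state.} Put $w=\psi_i(y_i)$, a continuous increasing function of $e_i$. Almost everywhere on $[s+\tau/3,t_1]$,
\begin{equation}\label{eq:track}
|\dot e_i-(e_{i+1}-w)|\le\ell .
\end{equation}
When \eqref{eq:err} holds, this follows from \eqref{eq:y} and \eqref{eq:lag}, since $y_i$ and $e_1-\nu$ lie in $I_{i-1}$. At a resting time, $\dot e_i=0$ and $I_i\in\E_0$, so it follows from \eqref{eq:small}.

Fix $r\in[s+\tau/3,t_1]$. Let $E(r)$ be the range of $e_{i+1}$ on $[r,t_1]$, so that $|E(r)|\le F(r)$, and put
\[
u(r)=\max\{0,\ \operatorname{dist}(w(r),E(r))-\ell\}.
\]
By \eqref{eq:track}, on $[r,t_1]$ the state $e_i$ decreases while $w>\max E(r)+\ell$ and increases while $w<\min E(r)-\ell$. Thus $w$ stays in the convex hull $W$ of $w(r)$ and $E(r)+[-\ell,\ell]$. The length of $W$ is at most $F(r)+2\ell+u(r)$. By \eqref{eq:lag} and $\psi_i(y_{i+1})=e_{i+1}$, we have $\psi_i(H(r))\subset W+[-\ell,\ell]$. Therefore
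\[
M(r)\le F(r)+4\ell+u(r).
\]
Using $M(r)>3F(r)$ and \eqref{eq:two}, we find
\begin{equation}\label{eq:u}
u(r)>2F(r)-\frac29M_*\ge M_*\Big(\frac49-\frac{r-s}{12\tau}\Big).
\end{equation}

\emph{Step 3: that state travels too far.} The time interval $[s+\tau/3,\,s+16\tau/3]$ lies in $[s,t_1]$, and $u>0$ on it by \eqref{eq:u}. There $|e_{i+1}-w|\ge\ell+u$, so the continuous function $e_{i+1}-w$ has constant sign. By \eqref{eq:track}, $\dot e_i$ has that sign and $|\dot e_i|\ge u$ almost everywhere. Since $e_i=\psi_{i-1}(y_i)$ and $y_i\in H_*$,
\[
m_{i-1}(H_*)\ge M_*\int_{\tau/3}^{16\tau/3}\Big(\frac49-\frac{t}{12\tau}\Big)dt=\frac{25}{24}M_*\tau .
\]
This contradicts \eqref{eq:two}.
\end{IEEEproof}

\subsection{Reduction to the last state}

Call an interval $H$ \emph{narrow} if $m_{n-1}(H)\le\rho\,\psi_{n-1}(\|H\|)$, and \emph{wide} otherwise. Equivalently, $H$ is narrow if $H=\{0\}$, or if $0\notin H$ and
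\begin{equation}\label{eq:narrow}
|\psi_{n-1}(v)|\ge(1-\rho)\,|\psi_{n-1}(v')|\qquad\text{for all }v,v'\in H .
\end{equation}
Points are narrow, and an interval containing a wide interval is wide.

\begin{lem}\label{lem:wide}
Let $e$ be a trajectory on $[t_0,t_1]$ with $\|I(t)\|\le\bar R$ throughout. If $I(t_1)$ is wide and $I(t_1)\notin\E_{n-1}$, then
\begin{equation}\label{eq:wide}
t_1-t_0\le\rho\,\frac{\psi_{n-1}(\bar R)}{\psi_n(\|I(t_1)\|)}\qquad\text{and}\qquad t_1-t_0\le\rho\,\Theta(\bar R).
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $H$ be wide and $R=\|H\|$. If $0$ is not interior to $H$, then $m_{n-2}(H)\le\psi_{n-2}(R)$ and $m_{n-1}(H)>\rho\psi_{n-1}(R)$. If $0$ is interior, then $m_{n-2}(H)\le2\psi_{n-2}(R)$ and $m_{n-1}(H)\ge\psi_{n-1}(R)$. As $\rho^2<1/2$, condition \eqref{eq:C2} gives in both cases
\[
\frac{m_{n-1}(H)^2}{m_{n-2}(H)}\ge\rho^2\,\frac{\psi_{n-1}(R)^2}{\psi_{n-2}(R)}\ge\frac{16}\rho\,\psi_n(R).
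\]

Use the notation of Lemma~\ref{lem:growth} with $i=n-1$, and put $R(s)=\|H(s)\|$ and $D(s)=\frac2{3\rho}\psi_n(R(s))$. Every $H(s)$ is wide, so \eqref{eq:D} holds. By \eqref{eq:C3},
\[
|\dot e_n(s)|\le\psi_n(R(s))+\Delta\le2\psi_n(R(s))\le D(s).
\]
The lemma now yields
\[
q(s):=\frac1\rho\int_s^{t_1}\psi_n(R(r))\,dr<\frac12m_{n-1}(H(s))\le\psi_{n-1}(R(s)).
\]
Taking $s=t_0$ and using $R(r)\ge\|I(t_1)\|$ gives the first bound. For $s<t_1$ we also have $-\rho\,\dot q=\psi_n(R(s))\ge g(q)$. Hence
\[
t_1-t_0\le\rho\int_0^{q(t_0)}\frac{dq}{g(q)}\le\rho\,\Theta(\bar R),
\]
which is the second bound.
\end{IEEEproof}

Define $\sigma(\varepsilon)=\psi_{n-1}^{-1}\big(\psi_{n-1}(\varepsilon)/(1-\rho)\big)$ for $\varepsilon\ge0$.

\begin{lem}\label{lem:narrow}
Let $\varepsilon\ge0$. Consider a solution of \eqref{eq:err} with $|y_n(t_0)|\le\bar R$. Suppose that at each $t\ge t_0$ in its domain, $I(t)$ is narrow or $\|I(t)\|\le\varepsilon$. Then $\|I(t)\|\le\sigma(\varepsilon)$ whenever $t\ge t_0+S$, where $S=0$ if $\bar R\le\varepsilon$, and otherwise
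\[
S=\int_{\psi_{n-1}(\varepsilon)}^{\psi_{n-1}(\bar R)}\frac{dq}{g((1-\rho)q)-\Delta}\le\frac{\Theta(\bar R)}{1-\rho}.
\]
If $\varepsilon>0$, then $S$ is finite.
\end{lem}

\begin{IEEEproof}
While $|e_n|>\psi_{n-1}(\varepsilon)$, we have $\|I\|\ge|y_n|>\varepsilon$, so $I$ is narrow. Then $e_1-\nu$ has the sign of $e_n$, and $|\psi_{n-1}(e_1-\nu)|\ge(1-\rho)|e_n|$ by \eqref{eq:narrow}. Consequently
\[
\frac d{dt}|e_n|\le\Delta-g\big((1-\rho)|e_n|\big)<0 .
\]
It follows that $|e_n(t)|\le\psi_{n-1}(\varepsilon)$ for $t\ge t_0+S$. At such a time, either $\|I\|\le\varepsilon$, or $I$ is narrow and $\psi_{n-1}(\|I\|)\le|e_n|/(1-\rho)$. In both cases $\|I\|\le\sigma(\varepsilon)$. The bound on $S$ follows by a change of variable, and its finiteness for $\varepsilon>0$ follows from \eqref{eq:C3}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

\emph{Boundedness and stability.} Let $|e(0)|_\psi\le R$ and define
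\begin{equation}\label{eq:beta}
Y_0=R,\qquad Y_i=\psi_i^{-1}\big(37\,\psi_i(Y_{i-1})\big)\quad(1\le i\le n-1),\qquad\beta(R)=\sigma(Y_{n-1}).
\end{equation}
Let $\E_i$ consist of all points and all subintervals of $[-Y_i,Y_i]$. To check \eqref{eq:E}, note that an interval $J$ satisfying its hypothesis is not a point, so $J\subset[-Y_{i-1},Y_{i-1}]$. Then $m_i(H)<36\psi_i(Y_{i-1})$, and $H\supset J$ gives $H\subset[-Y_i,Y_i]$.

Extend the solution by $e(t)=e(0)$ for $t<0$. For any $t_1\ge0$ in its domain, $\|I\|$ is bounded on $(-\infty,t_1]$. Letting $t_0\to-\infty$ in the first bound of \eqref{eq:wide} shows that $I(t_1)$ is narrow or belongs to $\E_{n-1}$. So it is narrow or $\|I(t_1)\|\le Y_{n-1}$. Lemma~\ref{lem:narrow}, with $\varepsilon=Y_{n-1}$ and $\bar R=R$, gives $|e(t)|_\psi\le\beta(R)$. Solutions therefore exist for all $t\ge0$, and the origin is stable.

\emph{Attractivity.} From now on we use the trivial system. Fix $\varepsilon>0$. By the first bound of \eqref{eq:wide} with $t_0=0$, for $t>\rho\psi_{n-1}(\beta(R))/\psi_n(\varepsilon)$ the interval $I(t)$ is narrow or $\|I(t)\|\le\varepsilon$. By Lemma~\ref{lem:narrow}, $|e(t)|_\psi\le\sigma(\varepsilon)$ after a time that depends only on $R$ and $\varepsilon$. Since $\sigma(\varepsilon)\to0$ as $\varepsilon\to0$, this proves (a).

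\emph{Upper bound.} Assume $\Theta(\beta(R))<\infty$. By the second bound of \eqref{eq:wide}, $I(t)$ is narrow for all $t>\rho\Theta(\beta(R))$. Lemma~\ref{lem:narrow} with $\varepsilon=0$ shows that $e$ vanishes identically after a further time $\Theta(\beta(R))/(1-\rho)$.

\emph{Lower bound.} Take $f_0(t)=-\Delta t^n/n!$, so that $\delta\equiv\Delta$, and take $e_j(0)=\psi_{j-1}(R)$ for all $j$. Then $I(0)=\{R\}$ is a point. The constant extension to $t<0$ is thus a trajectory for the trivial system, and letting $t_0\to-\infty$ in \eqref{eq:wide} shows that $I(t)$ is narrow for all $t\ge0$. Until $e_n$ first vanishes, \eqref{eq:narrow} gives
\[
0<-\dot e_n\le g\big(e_n/(1-\rho)\big)-\Delta .
\]
The settling time of this solution is therefore at least
\[
\int_0^{\psi_{n-1}(R)}\frac{dq}{g(q/(1-\rho))-\Delta}\ge(1-\rho)\,\Theta(R).
\]
By \eqref{eq:C3}, $\Theta(R)$ is finite either for all $R>0$ or for none. This proves (b), and (c) follows by letting $R\to\infty$. \hfill$\blacksquare$

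\subsection{Gain calculation}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:bl}]
For $1\le i\le n-1$, \eqref{eq:exp} gives
\[
0<a_i\le b_i,\qquad a_{i+1}+\frac1{a_i}=b_{i+1}+\frac1{b_i}=2 .
\]
Also $a_n=1+d_0\ge0$ and $b_n=1+d_\infty$. For $s>0$ we have $a_i\le s\varphi_i'(s)/\varphi_i(s)\le b_i$. These quotients multiply under composition, so the injection terms are admissible and regular. Condition \eqref{eq:C3} follows from $\bar\kappa>0$.

We use the following inequality, valid for $0<\alpha<2$ and $U<V$:
\begin{equation}\label{eq:pow}
\big(\sg V\alpha-\sg U\alpha\big)\big(\sg V{2-\alpha}-\sg U{2-\alpha}\big)\le2(V-U)^2 .
\end{equation}
To prove it, put $Z=|U|^\alpha|V|^{2-\alpha}+|U|^{2-\alpha}|V|^\alpha$. The inequality of arithmetic and geometric means gives $2|UV|\le Z\le U^2+V^2$. The left side of \eqref{eq:pow} is $U^2+V^2-Z$ if $UV\ge0$, and $U^2+V^2+Z$ otherwise. Both cases follow.

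Let $1\le i\le n-2$. On $(0,\infty)$,
\[
\big(\varphi_i^{1/a_i}\big)'\ge\frac{\varphi_i^{1/a_i}}s\ge\kappa_i^{1/a_i},\qquad
\big(\varphi_i^{1/b_i}\big)'\ge\frac{a_i}{b_i}\,\frac{\varphi_i^{1/b_i}}s\ge\frac{a_i}{b_i}\,\theta_i^{1/b_i}.
\]
Hence, for $u<v$, $U=\varphi_i(u)$ and $V=\varphi_i(v)$,
\[
v-u\le\kappa_i^{-1/a_i}\big(\sg V{1/a_i}-\sg U{1/a_i}\big),\qquad
v-u\le\frac{b_i}{a_i}\theta_i^{-1/b_i}\big(\sg V{1/b_i}-\sg U{1/b_i}\big).
\]
Pair the first estimate with the $\kappa_{i+1}$-term of $\varphi_{i+1}$ and the second with its $\theta_{i+1}$-term. Then \eqref{eq:pow} gives
\[
(v-u)\big(\varphi_{i+1}(V)-\varphi_{i+1}(U)\big)\le\Gamma_i(V-U)^2 .
\]
Taking $[u,v]=\psi_{i-1}(H)/k_{i-1}$ and using \eqref{eq:gains}, we obtain \eqref{eq:C1}.

For $u>0$ and $U=\varphi_{n-1}(u)$ we have $u\le(U/\kappa_{n-1})^{1/a_{n-1}}$ and $u\le(U/\theta_{n-1})^{1/b_{n-1}}$. The same pairing gives $u\,\varphi_n(U)\le\Gamma_{n-1}U^2$, and \eqref{eq:C2} follows.

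Finally, $g(k_{n-1}z)=k_n\varphi_n(z)$, so
\[
\bar\Theta=\frac{k_{n-1}}{k_n}\int_0^\infty\frac{dz}{\bar\kappa z^{1+d_0}+\theta_nz^{1+d_\infty}} .
\]
This is finite exactly when $d_0<0<d_\infty$. In that case the substitution $x=(\theta_n/\bar\kappa)z^{d_\infty-d_0}$ and Euler's integral $\int_0^\infty x^{\gamma-1}(1+x)^{-1}dx=\pi/\sin(\pi\gamma)$ give \eqref{eq:Thetabl}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:lev}]
Conditions \eqref{eq:C2} and \eqref{eq:C3} are immediate. For \eqref{eq:C1}, put $j=n-i\ge2$. By scaling and symmetry we may take $H=[\pm x^n,1]$ with $0\le x\le1$. Then $m_i(H)=k_i(1\mp x^j)$, and
\[
(1\mp x^{j-1})(1\mp x^{j+1})=(1\mp x^j)^2\mp x^{j-1}(1-x)^2 .
\]
With the upper sign, this is at most $(1-x^j)^2$. With the lower sign, it is at most $\frac98(1+x^j)^2$. Indeed, for $j=2$ we have $(1+x^2)^2-8x(1-x)^2=(1-4x+x^2)^2\ge0$, and for $j\ge3$ we have $x^{j-1}(1-x)^2\le1/16$. As $486=\frac98\cdot432$, \eqref{eq:C1} holds.

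Here $\Theta(R)=k_{n-1}R^{1/n}/(k_n-\Delta)$ is finite. For the stated gains, every ratio equals $23^2>486$.
\end{IEEEproof}

The remaining proofs use an elementary estimate.

\begin{lem}\label{lem:reg}
Let the injection terms be regular, let $0\le i\le n-1$, and let $H$ be an interval of positive length with $R=\|H\|$.
\begin{enumerate}
\item[(i)] If $0$ is not interior to $H$, then $p|H|/R\le m_i(H)/\psi_i(R)\le P|H|/R$. Otherwise both $m_i(H)/\psi_i(R)$ and $|H|/R$ lie in $[1,2]$.
\item[(ii)] If $J\subset H$, then $m_i(J)/m_i(H)\le(12P/p)(|J|/|H|)^p$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
For $0\le x\le1$, regularity gives $x^P\le\psi_i(xR)/\psi_i(R)\le x^p$. Moreover $1-x^p\ge p(1-x)$ and $1-x^P\le P(1-x)$. This proves the first case of (i), and the second is clear from oddness. In both cases,
\begin{equation}\label{eq:reg}
\frac p2\,\frac{|H|}R\le\frac{m_i(H)}{\psi_i(R)}\le2P\,\frac{|H|}R .
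\end{equation}
For (ii), assume $|J|>0$ and put $R'=\|J\|$. Applying \eqref{eq:reg} to $J$ and to $H$ gives
\[
\frac{m_i(J)}{m_i(H)}\le\frac{4P}p\Big(\frac R{R'}\Big)^{1-p}\frac{|J|}{|H|}.
\]
Since $R\le R'+|H|$ and $|J|\le2R'$, we have $R/R'\le3|H|/|J|$, and (ii) follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:omega}]
For $s>0$, $s\psi_i'/\psi_i=1+i\,s\omega'/\omega$ lies in $[1-i/n,\,1+ib]$. So the injection terms are admissible and regular, with $p=1/n$ and $P=1+(n-1)b$. Also $\psi_i^2/(\psi_{i-1}\psi_{i+1})=k_i^2/(k_{i-1}k_{i+1})$, which gives \eqref{eq:C2}. Since $P/p\ge2$, Lemma~\ref{lem:reg}(i) gives
\[
\frac{m_i(H)^2}{m_{i-1}(H)\,m_{i+1}(H)}\ge\Big(\frac pP\Big)^2\frac{k_i^2}{k_{i-1}k_{i+1}}\ge432\qquad(1\le i\le n-2,\ |H|>0).
\]
The assumption on $\Delta$ gives \eqref{eq:C3}, and it makes $\psi_n-\Delta$ comparable to $\psi_n$ on $(0,\infty)$. Furthermore $\psi_{n-1}'/\psi_n$ is comparable to $1/(s\omega(s))$. Thus $\bar\Theta=\int_0^\infty\psi_{n-1}'/(\psi_n-\Delta)\,ds$ is finite exactly when the stated integral is.
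\end{IEEEproof}

\subsection{Effect of noise}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:noise}]
Put $L=(216P/p)^{1/p}$, and let $\E_i$ consist of all intervals of length at most $2L^iN$. By Lemma~\ref{lem:reg}(ii), this is an exceptional system. By \eqref{eq:reg}, a wide interval $H$ satisfies $\|H\|<2P|H|/\rho$. So a wide interval in $\E_{n-1}$ satisfies
\[
\|H\|\le\varepsilon:=4PL^{n-1}N/\rho .
\]

To prove boundedness, enlarge each $\E_i$ by the subintervals of $[-Y_i,Y_i]$, with $Y_i$ as in \eqref{eq:beta} and $Y_0=\|I(0)\|$. The enlarged families still form an exceptional system. The constant extension to $t<0$ and Lemma~\ref{lem:wide} show, as before, that $I(t)$ is always narrow or satisfies $\|I(t)\|\le\max\{\varepsilon,Y_{n-1}\}$. By Lemma~\ref{lem:narrow}, $\|I(t)\|$ is bounded by some $\bar R$.

Now return to the original families and apply Lemma~\ref{lem:wide} with $t_0=0$. For
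\[
t>\rho\min\big\{\bar\Theta,\ \psi_{n-1}(\bar R)/\psi_n(\varepsilon)\big\},
\]
the interval $I(t)$ is narrow or $\|I(t)\|\le\varepsilon$. By Lemma~\ref{lem:narrow}, after a further finite time not exceeding $\bar\Theta/(1-\rho)$,
\[
|e(t)|_\psi\le\sigma(\varepsilon)\le(1-\rho)^{-1/p}\varepsilon .
\]
This is \eqref{eq:noise} with $\Lambda=4PL^{n-1}\rho^{-1}(1-\rho)^{-1/p}$.
\end{IEEEproof}

\section{Example}\label{sec:ex}

Take the data of the example in \cite{Mor22}: $n=3$, $d_0=-1$, $d_\infty=1/5$, $\kappa_i=\theta_i=1$ and $\Delta=5/8$. Then $(a_1,b_1)=(2/3,4/3)$ and $(a_2,b_2)=(1/2,5/4)$, so $\Gamma_1=6$ and $\Gamma_2=7$. For $\rho=1/3$, \eqref{eq:closed} gives
\[
k_1=2592\cdot3024\,\lambda,\qquad k_2=3024\,\lambda k_1,\qquad k_3=\lambda k_2 .
\]
Formula \eqref{eq:Thetabl} becomes $\bar\Theta=5\pi/(3\lambda\bar\kappa^{1/6})$. For $\lambda\ge1$ we have $\bar\kappa>1-10^{-10}$, and therefore
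\[
3.49/\lambda\le\bar T\le9.60/\lambda .
\]
These gains are far larger than those simulated in \cite{Mor22}. In return they require no optimization, and the time bounds are proved for all initial errors and all admissible signals.

For a design outside the bl-homogeneous class, let $n$ be arbitrary and apply Proposition~\ref{prop:omega} with
\[
\omega(s)=s^{-1/n}+\ln^2(1+s),\qquad b=2,\qquad k_n>\Delta .
\]
Near zero the injection terms are asymptotic to Levant's, and at infinity $\psi_i(s)\sim k_is\ln^{2i}s$. The differentiator is exact after a fixed time. By Proposition~\ref{prop:noise}, after a fixed time the error $e_i$ is $O(N^{(n-i+1)/n})$ for small noise and $O(N\ln^{2(i-1)}N)$ for large noise. For the family \eqref{eq:bl} with $d_\infty>0$ and $i\ge2$, the same bound grows like a power of $N$ greater than one. If $\ln^2(1+s)$ is replaced by $\ln(1+s)$, convergence is still finite-time but is no longer fixed-time.

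\section{Conclusions}\label{sec:con}

A ratio test with an order-independent constant guarantees convergence of \eqref{eq:diff} without any homogeneity. Under this test, the integral \eqref{eq:Theta} decides whether convergence is finite-time or fixed-time, and it determines the worst-case convergence time up to factors that can be made arbitrarily close to one. The existence theorem of \cite{Mor22} follows, with gains and time bounds in closed form. The least constant that can replace $432$ remains unknown.

\end{document}
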